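# The F. and M. Riesz theorem for all smooth planar vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a smooth complex vector field in the plane, and let $Lu=0$ on one side of a noncharacteristic curve. We prove that if the weak boundary value of $u$ is a measure, then it is absolutely continuous. We assume neither local integrability of $L$ nor any growth condition on $u$. In this generality the statement is false in dimension three. For coefficients of class $C^s$ in the tangential variable and solutions of size $O(t^{-N})$, $N\ge1$, we find the threshold: the theorem holds if $s>2N$ and fails if $s<2N$.

## 1. Introduction

Let $I\subset\mathbb R$ be an open interval, $Q=I\times(0,T)$, and $L=\partial_t+a(x,t)\partial_x$ with $a$ complex valued. Up to coordinates and a nonvanishing factor, this is the general planar vector field near a noncharacteristic boundary point. We consider distributional solutions of
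$$Lu+cu=0,\qquad u\in L^1_{\rm loc}(Q).\tag{1}$$
After modification on a null set, $t\mapsto u(t)=u(\cdot,t)$ is continuous in $\mathcal D'(I)$. The *boundary value* of $u$ is $\lim_{t\to0}u(t)$ in $\mathcal D'(I)$, if this limit exists.

### Previous results

For the Cauchy–Riemann operator, the theorem of F. and M. Riesz says that a boundary value which is a measure is absolutely continuous.

Berhanu and Hounie [BH1, Theorem 1.1] proved the same for $C^1$ solutions of $Lu=0$ with $u=O(t^{-N})$, provided $L$ is smooth and *locally integrable*. This means that near each point there is a smooth $Z$ with $LZ=0$ and $dZ\ne0$. In [BH2] they gave further conditions for the existence of boundary values, with applications to the F. and M. Riesz property. In [BH3] they extended the theorem to locally integrable systems in higher dimensions.

Smooth planar vector fields need not be locally integrable [N]. For such fields, the microlocal results of Brummelhuis [Br] (see also [BH1, Theorem 2.1]) give absolute continuity near $x_0$ for tempered solutions under a nondegeneracy condition: for some $l$, one needs $\partial_t^ja(\cdot,0)\equiv0$ for $j<l$ and $\operatorname{Im}\partial_t^la(x_0,0)\neq0$. To my knowledge, the case of a general smooth planar vector field has remained open.

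### New results

Write $a\in L^\infty C^s$ if $a$ is measurable and the Hölder norms $\|a(\cdot,t)\|_{C^s(I)}$ are bounded. No regularity in $t$ is required.

**Theorem A.** *Let $a,c\in L^\infty C^s$ for every $s$. If a solution of (1) has a boundary value which is a Radon measure, then this measure is absolutely continuous.*

The statement is local, so it covers all coefficients that are smooth up to $t=0$. It removes three hypotheses from [BH1, Theorem 1.1]: local integrability, the growth condition, and the $C^1$ regularity of $u$.

**Theorem B.** *Let $N\ge1$ and $s>2N$ be real numbers, $a\in L^\infty C^s$ and $c\in L^\infty C^{s-1}$. Every solution of (1) with $t^{N-1}u\in L^1(Q)$ has a boundary value. If it is a Radon measure, it is absolutely continuous.*

By increasing $N$ slightly, Theorem B also applies when $|u|\le Ct^{-N}$. The number $2N$ cannot be lowered. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$.

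**Theorem C.** *Let $s>0$, let $l\ge0$ be an integer, and let $N>(l+1)s/2$. There are $a\in C^l([0,1];C^s(\mathbb T))$, smooth for $t>0$, and $u\in C^\infty(\mathbb T\times(0,1])$ such that $Lu=0$, $|u|\le t^{-N}$, and the boundary value of $u$ is a nonzero singular measure.*

The case $l=0$ shows that Theorem B fails for every $s<2N$. The case $l=s=k$ shows that Theorem A fails for coefficients of class $C^k$ in both variables, for every finite $k$, even for tempered solutions.

**Theorem D.** *There are a smooth vector field $L=\partial_t+a\,\partial_x$ on $\mathbb T^2_{x,y}\times\mathbb R_t$ and a smooth solution of $Lu=0$ in $t>0$ whose boundary value is a nonzero positive singular measure.*

Thus Theorem A holds in dimension two and in no higher dimension. I do not settle the endpoint $s=2N$, nor the case of *tempered* solutions of non-integrable vector fields in higher dimensions.

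### Method

The wave front set of the boundary value can contain both directions [BH1, Example 4.3], and without a first integral one cannot reduce to holomorphic functions. We show instead that, away from a degenerate set, at each point and *each scale* either the positive or the negative frequencies are negligible. The sign may change with the point and the scale. Proposition 3 shows that this suffices.

Several ideas come from earlier work. Gaussian test functions built from first integrals go back to [BCT]. Stopping at a record time, and treating the degenerate set separately, are ideas from [BH1]. The combination of blow-up, positivity and a weak $(1,1)$ bound is due to De Philippis and Rindler [DR]; see [BB] for a version with classical pseudodifferential operators. The counterexamples use the Cohen–Pliś technique of exchanging exponential modes [H, §13.6].

Besides the differentiation theorems for measures, we use two classical facts.

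* **(CZ)** An $L^2(\mathbb R)$-bounded integral operator whose kernel satisfies $|\partial_zK(x,z)|\le C|x-z|^{-2}$ is of weak type $(1,1)$, with a bound depending only on $C$ and the operator norm [S, Ch. I, §5].
* **(RP)** If the positive integers $\lambda_j$ satisfy $\lambda_{j+1}\ge4\lambda_j$, the Riesz products $P_j(x)=\prod_{n=1}^j(1+\frac12\cos\lambda_nx)$ converge weakly to a nonzero positive singular measure [Z, Ch. V, §7]. We put $P_0=1$.

## 2. Testing the equation

We treat Theorems A and B together. Fix a compact interval $J\subset I$. Shrink $I$ around $J$ and decrease $T$, so that $u\in L^1(I\times(\varepsilon,T))$ for all $\varepsilon>0$ and the boundary measure $\mu$, when there is one, is finite. Extend $u$ and $\mu$ by zero in $x$, and extend $a,c$ to $x\in\mathbb R$ within their classes. Put
$$A=1+\sup|a|,\qquad q=a_x-c,\qquad D=\partial_t+a\partial_x+q .$$
Equation (1) says that $\iint uD\phi=0$ for $\phi\in C_c^\infty(Q)$. By mollification this also holds for compactly supported Lipschitz $\phi$. Hence
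$$\langle u(\varepsilon),\phi(\varepsilon)\rangle=-\int_\varepsilon^T\!\!\int uD\phi\,dx\,dt\tag{2}$$
whenever $\phi$ is Lipschitz on $\mathbb R\times[\varepsilon,T]$, has compact $x$-support in $I$, vanishes at $t=T$, and $\phi(\varepsilon)$ is smooth. Indeed, (2) is immediate for products $\theta(t)f(x)$ of smooth functions, and subtracting such a product reduces to the case $\phi(\varepsilon)=0$.

Call $\phi$ *admissible* if it has compact $x$-support in $I$, vanishes at $t=T$, and every $\partial_x^j\phi$, $j\ge0$, is Lipschitz on $\mathbb R\times[0,T]$. If $u(t)\to\mu$, then (2) and the Banach–Steinhaus theorem give, for admissible $\phi$,
$$\langle\mu,\phi(0)\rangle=-\lim_{\varepsilon\to0}\int_\varepsilon^T\!\!\int uD\phi .\tag{3}$$

Let $\gamma_y$ solve $\dot\gamma=\operatorname{Re}a(\gamma,t)$, $\gamma(0)=y$. For small $T$ we have $\frac12\le\partial_y\gamma_y(t)\le2$, and the curves starting in $J$ stay in a compact subset of $I$. Put
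$$\mathcal T(y,\rho)=\{(x,t):0\le t\le T,\ |x-\gamma_y(t)|\le\rho\}.$$

**Lemma 1.** *Under the hypotheses of Theorem B the boundary value exists. Under the hypotheses of either theorem there are $N\geq1$, an integer $0\le k<N$ and a non-integer $s>2N$, with $a\in L^\infty C^s$ and $q\in L^\infty C^{s-1}$, such that the following holds for every small $T$.*

*There is $U\in L^1(\mathbb R)$ with $U(y)\ge\int_{T/2}^T|u(\gamma_y(t),t)|\,dt$ such that, for each fixed $R'$, all $y\in J$, all small $r>0$ and all $F\in L^\infty C^k$ supported in $\mathcal T(y,R'r)$,*
$$\limsup_{\varepsilon\to0}\Big|\int_\varepsilon^T\!\!\int uF\Big|\le Cr^{1-N}\|F\|_r\int_{|x-y|\le Cr}U\,dx,\qquad \|F\|_r:=\max_{j\le k}r^j\|\partial_x^jF\|_\infty .\tag{4}$$
*The constant $C$ is independent of $y$, $r$ and $F$.*

*Proof.* In the setting of Theorem A, Banach–Steinhaus gives $k$ such that $|\langle u(t),f\rangle|\le C\|f\|_{C^k}$ for all $t$ and all $f\in C_c^\infty(I)$. (Recall that $I$ has been shrunk.) By mollification, the left side of (4) is then at most $Cr^{-k}\|F\|_r$. Take $N=k+2$, any non-integer $s>2N$, and $U(y)=1_I(y)+\int_{T/2}^T|u(\gamma_y(t),t)|\,dt$.

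In the setting of Theorem B, decrease $s$ slightly if it is an integer. Take $k=\lceil N\rceil-1$ and
$$U(y)=(2/T)^{N-1}\int_0^Tt^{N-1}|u(\gamma_y(t),t)|\,dt .$$
Note that $N-1\le k<s-1$. For $\varepsilon<r/2$ and $t\ge\varepsilon$ define
$$F_0=F,\qquad v_j=\int_\varepsilon^tF_j\,dt',\qquad F_{j+1}=-(a\partial_x+q)v_j\qquad(0\le j<k).$$
By induction, $|\partial_x^nF_j|\le C\|F\|_r\,r^{-n}(t/r)^j$ for $n\le k-j$. The function $V=\sum_{j<k}v_j$ is Lipschitz, $V(\varepsilon)=0$, and $DV=F-F_k$.

Let $\theta(t)$ equal $1$ for $t\le r/2$, vanish for $t\ge r$, and be linear in between. By (2), replacing $F$ with
$$\widetilde F=F-D(\theta V)=(1-\theta)F+\theta F_k-\theta'V$$
does not change $\int_\varepsilon^T\!\int uF$. The function $\widetilde F$ is supported in $\mathcal T(y,(R'+2A)r)$, and
$$|\widetilde F|\le C\|F\|_r\min(1,t/r)^k\le C\|F\|_r(t/r)^{N-1}.$$
The substitution $x=\gamma_{y'}(t)$ gives (4).

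The same construction, with $r$ fixed, applies to any $F\in L^\infty C^k$ with compact $x$-support in $I$. As $\varepsilon\to0$, $\widetilde F$ converges pointwise, so $\int_\varepsilon^T\!\int uF$ has a limit by dominated convergence. Take $F=D((1-t/T)f(x))$ with $f\in C_c^\infty(I)$. Then (2) shows that $\langle u(\varepsilon),f\rangle$ converges. ∎

## 3. A criterion for absolute continuity

In this section $\mu=f\,dx+\mu_{\rm sing}$ is the Lebesgue decomposition of an arbitrary finite complex measure on $\mathbb R$, and $b>1$ is fixed.

**Lemma 2.** *Let $0\le W\in L^1(\mathbb R)$. For $|\mu_{\rm sing}|$-almost every $y$ there are a unimodular constant $\zeta$ and a sequence of integers $l\to+\infty$ with the following properties. Put*
$$\rho_l=b^{-l},\quad M_l=|\mu|([y-\rho_l,y+\rho_l]),\quad \mu_l(X)=\frac{\zeta\mu(y+\rho_lX)}{M_l},\quad W_l(x)=\frac{\rho_lW(y+\rho_lx)}{M_l}.$$

(a) *$\rho_l/M_l\to0$, and $|\mu_l|([-R,R])+\int_{-R}^RW_l\le CR$ for all $R\ge1$, uniformly in $l$.*

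(b) *$|\operatorname{Im}\mu_l|([-R,R])+\int_{-R}^RW_l\to0$ for each $R$.*

(c) *$\mu_l\to\nu$ in $\mathcal S'$, where $\nu$ is a positive measure with $\nu([-1,1])\ge1$.*

*Proof.* Let $M(\rho)=|\mu|([y-\rho,y+\rho])$. By the differentiation theorems, at $|\mu_{\rm sing}|$-almost every $y$ the following hold as $\rho\to0$:

* $M(\rho)/\rho\to\infty$;
* $\int_{y-\rho}^{y+\rho}W=o(M(\rho))$;
* for some unimodular $\zeta$, the variation of $\zeta\mu-|\mu|$ on $[y-\rho,y+\rho]$ is $o(M(\rho))$.

In particular $\int_{y-\rho}^{y+\rho}W\le CM(\rho)$ for all $\rho>0$.

The sequence $b^jM(b^{-j})$, $j\in\mathbb Z$, tends to $0$ at $-\infty$ and to $\infty$ at $+\infty$. So for infinitely many $l>0$ its $l$-th term is at least as large as all earlier terms. For these $l$ we have $M(R\rho_l)\le bRM_l$ for all $R\ge1$. This gives (a) and (b), and shows that $\mu_l-|\mu_l|\to0$ locally in variation.

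Pass to a subsequence along which $|\mu_l|$ converges vaguely. Since $|\mu_l|([-1,1])=1$, (c) follows from the growth bound in (a). ∎

For a Schwartz function $\psi$ write $\psi_j(x)=b^j\psi(b^jx)$ and $\hat\psi(\xi)=\int e^{-ix\xi}\psi(x)\,dx$.

**Proposition 3.** *Let $\hat\psi\in C_c^\infty(0,\infty)$ equal $1$ on an interval $[\xi_0,b^2\xi_0]$. Suppose that*
$$E_\mu=\sum_{j\ge0}\min\big(|\psi_j*\mu|,\ |\bar\psi_j*\mu|\big)$$
*is integrable on an open set $G$. Then $|\mu_{\rm sing}|(G)=0$.*

*Proof.* Suppose not. Apply Lemma 2 at a point of $G$, with $W=|f|+1_GE_\mu$. Let $f_l$ be the density of the absolutely continuous part of $\mu_l$. Then $|f_l|\le W_l$. Since $\rho_l=b^{-l}$, scaling also gives $E_{\mu_l}\le W_l$ on any bounded set once $l$ is large. So
$$f_l\to0\quad\text{and}\quad E_{\mu_l}\to0\quad\text{in }L^1_{\rm loc}.\tag{5}$$

Choose $\varphi$ with $\hat\varphi$ smooth, real and even, equal to $1$ on $[-\xi_0,\xi_0]$, and supported in $[-b\xi_0,b\xi_0]$. Define $\omega$ by $\hat\omega(\xi)=1_{\xi>0}\,(\hat\varphi(\xi/b)-\hat\varphi(\xi))$. Then $\omega=\omega*\psi$ and $\varphi_{j+1}-\varphi_j=2\operatorname{Re}\omega_j$. Writing $\mu_l=\alpha+i\beta$ with $\alpha,\beta$ real, we get for every $n\ge1$
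$$\varphi*\alpha=\varphi_n*\alpha-2\operatorname{Re}\sum_{j=0}^{n-1}\omega_j*\psi_j*\alpha .\tag{6}$$
For fixed $l$, $\varphi_n*\alpha\to\operatorname{Re}f_l$ almost everywhere as $n\to\infty$. By (5) we can choose $n=n(l)$ so that $\varphi_n*\alpha\to0$ in measure on $[-1,1]$ as $l\to\infty$.

The two numbers $|\psi_j*\alpha\pm i\psi_j*\beta|$ are $|\psi_j*\mu_l|$ and $|\bar\psi_j*\mu_l|$. So there are measurable signs $\sigma_j(x)=\pm1$ such that
$$\psi_j*\alpha=g_j-i\sigma_j\cdot(\psi_j*\beta),\qquad \sum_{j\geq0}|g_j|=E_{\mu_l}.$$
Fix $R\ge2$ and let $\chi=1_{[-R,R]}$. The sum in (6) equals $S_1-iS_2+S_3$, where
$$S_1=\sum_j\omega_j*(\chi g_j),\qquad S_2=\sum_j\omega_j*\big[\chi\sigma_j\cdot(\psi_j*(\chi\beta))\big],$$
$$S_3=\sum_j\omega_j*\big[(1-\chi)(\psi_j*\alpha)-i\chi\sigma_j\cdot(\psi_j*((1-\chi)\beta))\big].$$

By (5), $S_1\to0$ in $L^1$.

Next, $S_2=\mathcal K(\chi\beta)$, where $\mathcal Kg=\sum_{j=0}^{n-1}\omega_j*[\chi\sigma_j\cdot(\psi_j*g)]$. The sums $\sum|\hat\psi_j|^2$ and $\sum|\hat\omega_j|^2$ are bounded, so $\mathcal K$ is bounded on $L^2$ by duality, Cauchy–Schwarz and Plancherel. Its kernel
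$$K(x,z)=\sum_j\int\omega_j(x-v)\chi(v)\sigma_j(v)\psi_j(v-z)\,dv$$
satisfies
$$|\partial_zK(x,z)|\le C\sum_jb^{2j}(1+b^j|x-z|)^{-3}\le C|x-z|^{-2}.$$
These bounds do not depend on $n$ or on the signs. By (CZ), $\mathcal K$ is uniformly of weak type $(1,1)$. Since $K$ is bounded and continuous, mollification and Fatou's lemma extend this bound to finite measures. By Lemma 2(b), $S_2\to0$ in measure.

Finally, let $|x|\le1$. The integrals defining $S_3(x)$ involve only pairs $(v,z)$ with $X:=\max(|v|,|z|)>R$. For such pairs $|x-v|+|v-z|\ge X/2$, so
$$|\omega_j(x-v)\psi_j(v-z)|\le Cb^{-j}X^{-3}.$$
By Lemma 2(a), the measure $dv\otimes d|\mu_l|(z)$ gives mass at most $C\rho^2$ to $\{X\le\rho\}$ for $\rho\ge1$. Hence $|S_3(x)|\le C/R$, with $C$ independent of $l$ and $R$.

Let $l\to\infty$ in (6), and then $R\to\infty$. We obtain $\varphi*\nu=0$ on $[-1,1]$. This function has compact spectrum, so it is real analytic and vanishes identically. Therefore $\hat\nu=0$ near the origin.

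Take a nonzero $g$ with $\hat g\ge0$ smooth and supported close enough to $0$. Then $\int|g|^2d\nu=0$, while $|g|>0$ on $[-1,1]$. This contradicts Lemma 2(c). ∎

## 4. Proof of Theorems A and B

Let $N,k,s$ be as in Lemma 1 and put $m=\lfloor s\rfloor$. Since $k<N\le 2N-1<s-1$ and $s$ is not an integer, $k\le m-1$. Put
$$\xi_0=s/2,\qquad\delta=(s-2N)/4,\qquad C_0=\sum_{j=1}^m\|\partial_x^ja\|_\infty .$$
Choose $\eta\in(0,\frac14)$ with
$$(\xi_0+\eta)(1+\eta)+4\eta<\xi_0+\delta,\qquad(\xi_0-\eta)(1-2\eta)-4\eta>\xi_0-\delta .\tag{7}$$
Then choose $R\ge2$ with $\eta(R-1)^2\ge s$. Finally decrease $T$ so that $C_0(R+5)T\le\eta$, and let $U$ be given by Lemma 1. The constants below are independent of $y\in J$ and of the small parameter $r$.

### 4.1. Approximate solutions at scale $r$

Use the coordinates $(w,t)$ defined by $x=\gamma_y(t)+rw$. In these coordinates $\|\cdot\|_r$ is the $C^k$ norm in $w$. Put
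$$h(t)=\frac1r\int_0^t\operatorname{Im}a(\gamma_y(\tau),\tau)\,d\tau,\qquad\text{so that }|h'|\le A/r,$$
and
$$p(w,t)=\sum_{j=1}^m\frac{r^{j-1}}{j!}\partial_x^ja(\gamma_y(t),t)\,w^j,\qquad q_0(w,t)=\sum_{j=0}^{m-1}\frac{r^j}{j!}\partial_x^jq(\gamma_y(t),t)\,w^j .$$
Taylor's formula gives
$$D=D_0+\epsilon_1\partial_w+\epsilon_0,\qquad D_0=\partial_t+(ih'+p)\partial_w+q_0,$$
where
$$|\partial_w^j\epsilon_0|+|\partial_w^j\epsilon_1|\le Cr^{s-1}\qquad(j\le k,\ w\in[-R-1,R+1]).\tag{8}$$

**Lemma 4.** *Suppose $r\le1/(R+5)$ and $|h|\le1$ on $[0,t_1]$. There are functions $Z,B$ on $\{w\in\mathbb C:|w|<R+2\}\times[0,t_1]$, holomorphic in $w$ and Lipschitz in $t$, such that*
$$Z(w,0)=w,\qquad B(w,0)=1,\qquad|B|\le C,\qquad|Z(w,t)-w+ih(t)|\le\eta,$$
*and $D_0(B\,H(Z))=0$ for every entire function $H$. If $h\equiv0$, then $|Z-w|\le|w|/4$.*

*Proof.* Solve $\dot\zeta=ih'(\tau)+p(\zeta,\tau)$ backwards from $\zeta(t)=w$. As long as $|\zeta|\le R+5$ we have $|p|\le C_0(R+5)$, and so
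$$|\zeta(\tau)-ih(\tau)-w+ih(t)|\le\eta .$$
This forces $|\zeta(\tau)|<R+4+\eta$. Hence the solution exists on $[0,t]$ and satisfies the displayed bound there. Set
$$Z(w,t)=\zeta(0),\qquad B(w,t)=\exp\Big(-\int_0^tq_0(\zeta(\tau),\tau)\,d\tau\Big).$$
The differential equation is polynomial in $\zeta$ with bounded measurable coefficients, which gives the stated regularity. Along its trajectories $Z$ is constant and $\dot B=-q_0B$. So $D_0(B\,H(Z))=0$ for almost every $t$.

If $h\equiv0$, then $Z(0,t)=0$, and Schwarz's lemma applied to $Z-w$ gives the last claim. ∎

By Cauchy's estimates, each $w$-derivative of $Z$ and $B$ is Lipschitz in $t$, and is bounded on $|w|\le R+1$ uniformly in $y$ and $r$.

Fix $\chi\in C_c^\infty(-R-1,R+1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-R,R]$. We will use test functions
$$\phi=\theta(t)\chi(w)\Phi,\qquad\Phi=B\,H(Z),$$
where $\theta$ is Lipschitz, $\theta(0)=1$, and $\theta=0$ for $t\ge t_1$. They are admissible for small $r$, and
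$$D\phi=\theta'\chi\Phi+\theta(ih'+p)\chi'\Phi+\theta(\epsilon_1\partial_w+\epsilon_0)(\chi\Phi).\tag{9}$$

Put $\Lambda=\log(1/r)$. Let $G$ be the open set of those $y\in\operatorname{int}J$ at which the continuous function
$$y\mapsto\max_{0\le t\le T}\Big|\int_0^t\operatorname{Im}a(\gamma_y(\tau),\tau)\,d\tau\Big|$$
is positive.

### 4.2. There is no singular mass on $G$

Choose $b>1$ and a real function $\hat\psi\in C_c^\infty(\xi_0-\eta,\xi_0+\eta)$ equal to $1$ on $[\xi_0,b^2\xi_0]$. Then $\psi$ is entire, and $\bar\psi(x)=\psi(-x)$ for real $x$.

Let $G'$ be open with compact closure in $G$, and let $y\in G'$. For small $r$, uniformly in $y$, there is a first time $t_1\le T$ at which $|h(t_1)|=1$. Put $\sigma=h(t_1)=\pm1$, and note that $t_1\ge r/A$.

Let $\theta$ equal $1$ up to time $t_1-\eta r/A$ and then decrease linearly to $0$ at $t_1$. Then $|\theta'|\le C/r$, and $\sigma h\ge1-\eta$ on the support of $\theta'$. Take
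$$H(z)=\psi(-\sigma\Lambda z)\,(1+\eta\Lambda z^2)\,e^{-\eta\Lambda z^2}.$$
For real $w$ and $\xi\in\operatorname{supp}\hat\psi$, Lemma 4 gives
$$|e^{-i\sigma\Lambda\xi Z}|\le r^{\xi(\sigma h-\eta)},\qquad|e^{-\eta\Lambda Z^2}|\le r^{\eta(\operatorname{Re}Z)^2-4\eta}.$$
Insert these bounds in the Fourier inversion formula for $\psi$. The factor $1+\eta\Lambda Z^2$ and each $w$-derivative cost at most $C\Lambda$, which the strict inequalities (7) absorb. For $j\le k+1$ and $|w|\le R+1$ we get
$$|\partial_w^j\Phi|\le\begin{cases}Cr^{-\xi_0-\delta}&\text{for all }t\le t_1,\\ Cr^{\xi_0-\delta}&\text{if }\sigma h(t)\ge1-\eta\ \text{ or }\ |w|\ge R.\end{cases}$$
In the case $|w|\ge R$ we used $\eta(\operatorname{Re}Z)^2\ge s=2\xi_0$.

By these bounds and (8), each of the three terms in (9) has $\|\cdot\|_r$-norm at most $Cr^{\xi_0-1-\delta}$. Since $\xi_0-N=2\delta$, (3) and (4) give
$$|\langle\mu,\phi(0)\rangle|\le Cr^\delta\int_{|x-y|\le Cr}U\,dx .\tag{10}$$

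For large $j$ choose $r$ so that $\Lambda/r=b^j$. Then $\Lambda\sim j\log b$. With $v=b^j(x-y)$,
$$\phi(x,0)=\psi(-\sigma v)\,\chi(v/\Lambda)\,(1+\eta v^2/\Lambda)\,e^{-\eta v^2/\Lambda}.$$
We have $1-\chi(v/\Lambda)\le v^2/\Lambda^2$, and $0\le1-(1+X)e^{-X}\le X^2$ for $X\ge0$. Hence
$$|\phi(x,0)-\psi(-\sigma v)|\le C\Lambda^{-2}(1+|v|)^{-2}.$$
The number $b^j\int\psi(-\sigma v)\,d\mu(x)$ equals $\psi_j*\mu(y)$ if $\sigma=1$, and $\bar\psi_j*\mu(y)$ if $\sigma=-1$. So (10) implies
$$\min\big(|\psi_j*\mu|,|\bar\psi_j*\mu|\big)(y)\le C\Lambda r^{\delta-1}\int_{|x-y|\le Cr}U\,dx+\frac C{\Lambda^2}\int\frac{b^j\,d|\mu|(x)}{(1+b^j|x-y|)^2}.$$
The integral of the right side over $y\in G'$ is at most $C\Lambda r^\delta+C\Lambda^{-2}\le Cj^{-2}$. The finitely many remaining terms of $E_\mu$ are integrable because $\mu$ is finite.

Proposition 3 gives $|\mu_{\rm sing}|(G')=0$. Hence $|\mu_{\rm sing}|(G)=0$.

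### 4.3. There is no singular mass off $G$

Let $y\in\operatorname{int}J\setminus G$. Then $h\equiv0$ for every $r$, and we take $t_1=T$. Let $\theta$ equal $1$ on $[0,T/2]$ and decrease linearly to $0$ at $T$. Put $H(z)=e^{-\Lambda z^2}$ and $\rho=r/\sqrt\Lambda$. Every small $\rho>0$ arises in this way.

For real $w$, the bound $|Z-w|\le|w|/4$ gives $\operatorname{Re}(Z^2)\ge w^2/2$. So $|\partial_w^j\Phi|\le C\Lambda^je^{-\Lambda w^2/2}$ for $j\le k+1$ and $|w|\le R+1$.

We estimate the contributions of (9) to (3). Changing variables along the flow, the first term contributes at most
$$C\int_{T/2}^T\!\int|u|\,e^{-(x-\gamma_y(t))^2/(2\rho^2)}dx\,dt\le C\int U(x)\,e^{-(x-y)^2/(8\rho^2)}dx .$$
The other two terms have $\|\cdot\|_r$-norm at most $C\Lambda^{k+1}r^{s-1}$, by (8) and because $R^2/2\ge s$. By (4) they contribute at most
$$C\Lambda^{k+1}r^{s-N}\int_{|x-y|\le Cr}U\,dx\le C\Lambda^{k+2}r^{s-N}\int\frac{U(x)\,dx}{(1+|x-y|/\rho)^2}.$$
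Also $|\phi(x,0)-e^{-(x-y)^2/\rho^2}|\le r^{R^2}\le\rho$. Altogether, for all small $\rho$,
$$\Big|\int e^{-(x-y)^2/\rho^2}d\mu(x)\Big|\le C\rho+C\int\frac{U(x)\,dx}{(1+|x-y|/\rho)^2}.\tag{11}$$

Suppose the conclusion of Lemma 2 held at $y$, with $W=U$. Put $\rho=\rho_l$ in (11) and divide by $M_l$. The right side tends to $0$ by (a) and (b). The left side tends to $\int e^{-x^2}d\nu>0$ by (c). This is a contradiction, so $|\mu_{\rm sing}|(\operatorname{int}J\setminus G)=0$.

Since $J$ was arbitrary, Theorems A and B are proved. ∎

## 5. Proof of Theorem C

Since $N>(l+1)s/2$, we can choose $\kappa$ and $\vartheta$ with
$$0<\vartheta<\frac1{l+1},\qquad\frac s2<\kappa<\vartheta N .$$
Fix smooth real functions $\alpha_\pm$ and $g$ on $[1,2]$, with $0\le\alpha_\pm\le1$, such that:

* $\alpha_+=1$ on $[1,1.2]$ and $\alpha_+=0$ on $[1.3,2]$;
* $\alpha_-=1$ on $[1,1.7]$ and $\alpha_-=0$ on $[1.8,2]$;
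* $g=\kappa$ on $I_+=[1.1,1.4]$ and $g=-2\kappa-1$ on $I_-=[1.6,1.9]$;
* $g=0$ near $1$ and $2$, $g\ge0$ on $[1,1.4]$, and $g\le\kappa$ everywhere.

**One block.** Let $f$ be a trigonometric polynomial such that $f$ and $f'$ have no real zeros. Let $\lambda$ be a large integer and put $\tau=\lambda^{-\vartheta}$. Constants may depend on $f$ but not on $\lambda$. For $\tau\le t\le2\tau$ put
$$Y(t)=\frac{\log\lambda}\lambda\,g(t/\tau),\qquad z=x+iY(t),\qquad E=e^{i\lambda z},$$
$$u=f(z)\Big(1+\tfrac14\alpha_+E+\tfrac14\alpha_-E^{-1}\Big).$$
Here $\alpha_\pm$ are evaluated at $t/\tau$, and a dot will denote $d/dt$.

We have $u=f(x)(1+\frac12\cos\lambda x)$ near $t=\tau$, and $u=f(x)$ near $t=2\tau$. Since $|E|=\lambda^{-g}$, we also have $|u|\le C\lambda^\kappa$. The equation $u_t+au_x=0$ holds with
$$a=-i\dot Y+a_1,\qquad a_1=-\frac{f(z)(\dot\alpha_+E+\dot\alpha_-E^{-1})}{4u_x},$$
where $a_1$ is defined to be $0$ for $t/\tau\notin I_+\cup I_-$. We check that $a_1$ is well defined and small.

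For $t/\tau\in I_+$ we have $\alpha_-=1$ and $|E|=\lambda^{-\kappa}$. There
$$u_x=-\tfrac{i\lambda}4f(z)E^{-1}\Gamma,\qquad\Gamma=1-\alpha_+E^2+\frac{if'(z)}{\lambda f(z)}\big(1+4E+\alpha_+E^2\big)=1+o(1).$$
So $a_1=\dot\alpha_+E^2/(i\lambda\Gamma)$.

For $t/\tau\in I_-$ we have $\alpha_+=0$ and $|E^{-1}|=\lambda^{-2\kappa-1}$. So $u_x=f'(z)+O(\lambda^{-2\kappa})$, which is bounded away from $0$.

On both intervals $Y$ is constant, each $x$-derivative costs at most $C\lambda$, and each $t$-derivative costs at most $C/\tau$. Thus
$$|\partial_x^j\partial_t^na_1|\le C_{j,n}\,\lambda^{j-1-2\kappa}\tau^{-1-n}.$$
The coefficient $a$ is smooth and vanishes near $t=\tau$ and $t=2\tau$. By interpolation, uniformly in $t\in[\tau,2\tau]$ as $\lambda\to\infty$,
$$\max_{n\le l}\|\partial_t^na\|_{C^s}\le C\lambda^{\vartheta(l+1)-1}\big(\log\lambda+\lambda^{s-2\kappa}\big)\to0,\qquad t^N\|u(t)\|_\infty\le C\lambda^{\kappa-\vartheta N}\to0 .\tag{12}$$
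The function $u-f(z)$ is $O(\lambda^\kappa)$, and all its frequencies have modulus at least $\lambda/2$. Also $f(z)\to f(x)$ uniformly. Hence
$$\sup_{\tau\le t\le2\tau}\|u(t)-f\|_{H^{-\kappa-1}}\to0 .\tag{13}$$

**Gluing the blocks.** Put $f_j=e^{ix}P_j$. Since $P_j>0$, neither $f_j$ nor $f_j'=e^{ix}(P_j'+iP_j)$ has a real zero.

Let $\lambda_0=\tau_0=1$. Given $f_{j-1}$, use the block with $f=f_{j-1}$ and $\lambda=\lambda_j\ge4\lambda_{j-1}$. Choose $\lambda_j$ so large that $\tau_j=\lambda_j^{-\vartheta}<\tau_{j-1}/2$ and the quantities in (12) and (13) are at most $2^{-j}$. On the remaining intervals $[2\tau_{j+1},\tau_j]$, $j\ge0$, put $u=f_j$ and $a=0$.

Then $u$ and $a$ are smooth for $t>0$, and $Lu=0$. By (12), $|u|\le t^{-N}$, and setting $a(\cdot,0)=0$ gives $a\in C^l([0,1];C^s)$. By (13) and (RP), $u(t)$ converges in $\mathcal D'$ to $e^{ix}$ times a nonzero singular measure. ∎

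## 6. Proof of Theorem D

**Lemma 5.** *Let $t_0<t_1$, $K\in\mathbb N$ and $\varepsilon>0$. There are $a\in C_c^\infty(\mathbb T\times(t_0,t_1))$ with $\|a\|_{C^K}<\varepsilon$, and a smooth solution of $w_t+aw_x=0$ on $\mathbb T\times\mathbb R$, such that $w=1$ for $t\le t_0$ and $w=0$ for $t\ge t_1$.*

*Proof.* We first construct a version of Cohen's non-uniqueness example. Put $d_n=(n+1)^3-n^3$. On $\frac1{n+1}\le t\le\frac1n$ let
$$v=\alpha(t)\,e^{-n^3}e^{i2^nz}+\beta(t)\,e^{-(n+1)^3}e^{i2^{n+1}z},\qquad z=x+iY(t).$$
Start at $t=1/n$ with $(\alpha,\beta,Y)=(1,0,0)$. As $t$ decreases, make the following changes, one on each quarter of the interval. For each change use a rescaled copy of a fixed smooth monotone step that is constant near its endpoints.

1. Raise $\beta$ to $1$.
2. Lower $Y$ to $-2^{1-n}d_n$.
3. Lower $\alpha$ to $0$.
4. Return $Y$ to $0$.

Put $a_0=-v_t/v_x$ in steps 1 and 3, and $a_0=-i\dot Y$ in steps 2 and 4. In steps 1 and 3, the exponential whose coefficient is changing has $e^{-d_n}\le e^{-7}$ times the modulus of the other. So $v_x\ne0$ there. Thus $v$ and $a_0$ are smooth for $t>0$, and $v_t+a_0v_x=0$.

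For each order of differentiation there is a constant $C$ such that, on the $n$-th interval:

* the derivatives of $v$ are $O(C^ne^{-n^3+4d_n})$;
* those of $a_0$ are $O(C^ne^{-d_n})$ in steps 1 and 3;
* those of $a_0$ are $O(n^C2^{-n})$ in steps 2 and 4.

All these bounds tend to $0$. So $v$ and $a_0$ extend smoothly by $0$ to $t\le0$. Moreover $v_x(\cdot,1/n)$ has no zeros.

Now choose $\theta\in C_c^\infty(t_0,t_1)$ with $0\le\theta\le1$ and $\theta=1$ on some interval. Choose a smooth $\omega(t)$ that equals $1$ to the left of this interval and $0$ to its right. Put
$$w=\omega(t)+Mv\Big(x,\frac{\theta(t)}n\Big),\qquad a=\frac{\theta'(t)}n\,a_0\Big(x,\frac{\theta(t)}n\Big)-\frac{\omega'(t)}{Mv_x(x,1/n)} .$$
Since $\theta=1$ wherever $\omega'\ne0$, we have $w_t+aw_x=0$. Taking first $n$ and then $M$ large gives $\|a\|_{C^K}<\varepsilon$. ∎

For $j\ge1$ let $a_j,w_j$ be given by Lemma 5 on the interval $(2^{-j},2^{1-j})$, with $\|a_j\|_{C^j}<2^{-j}$. Then $a=\sum_ja_j$ is smooth on $\mathbb T\times\mathbb R$. Each $w_j$ is constant on either side of its own interval, so every $w_j$ is annihilated by $L=\partial_t+a\partial_x$. Put
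$$u(x,y,t)=1+\sum_{j\ge1}w_j(x,t)\big(P_j(y)-P_{j-1}(y)\big).$$
The sum is locally finite in $t>0$, so $u$ is smooth there and $Lu=0$. For $2^{-j}\le t\le2^{1-j}$,
$$u=P_{j-1}(y)+\tfrac12w_j(x,t)P_{j-1}(y)\cos\lambda_jy .$$
Choose $\lambda_j\ge4\lambda_{j-1}$ inductively so large that the last term has $H^{-1}(\mathbb T^2)$ norm at most $2^{-j}$ for all these $t$.

By (RP), $u(t)$ converges in $\mathcal D'(\mathbb T^2)$ to the product of $dx$ with a nonzero positive singular measure in $y$. This proves Theorem D. Adding dummy variables gives counterexamples in all higher dimensions. ∎
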